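\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Cox ring of a Del Pezzo surface is a Calabi--Yau cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

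\keywords{Del Pezzo surfaces, Cox rings, torsors, K-stability,
K\"ahler--Einstein metrics}

\begin{abstract}
The Cox ring of a complex Del Pezzo surface $X$, graded by the
anticanonical degree, is the homogeneous coordinate ring of a Fano variety
$\PP(X)$. If $X$ has degree at most $4$, this variety is singular and has
moduli. We prove that $\PP(X)$ is K-polystable for every smooth $X$. Thus
$\PP(X)$ carries a K\"ahler--Einstein metric, as does the homogeneous space
attached to the root system of $X$, and the spectrum of the Cox ring carries
a Ricci-flat K\"ahler cone metric. The surface is the GIT-quotient of
$\PP(X)$ by a maximal torus of its automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth complex projective variety $X$ whose Picard group is free
of finite rank. Once line bundles representing a basis of this group are
fixed, the space
\[ \Cox(X)=\bigoplus_{L\in\Pic(X)}H^0(X,L) \]
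becomes a ring. If this ring is finitely generated, its spectrum is a normal
affine variety which contains the universal torsor of $X$ as an open subset
with complement of codimension at least $2$ \cite[\S\S1.5--1.6]{ADHL}. If
$X$ is a Fano variety, then $\Cox(X)$ is finitely generated and
$\Spec\Cox(X)$ has log terminal singularities \cite{Br,GOST}. So the Cox
construction attaches a Fano cone to $X$. One may ask whether this cone
admits a Ricci-flat K\"ahler cone metric. This is a question about the
stability of the ring (see \cite{CSz}), and we answer it in dimension $2$.

The Cox ring of a toric Del Pezzo surface is a polynomial ring, and the flat
metric solves the problem. Every other Del Pezzo surface is a blow-up $X_r$
of $\PP^2$ at $r$ points in general position, where $4\leq r\leq 8$.
Batyrev and Popov \cite{BP} graded $\Cox(X_r)$ by the anticanonical degree,
showed that it is generated in degree $1$, and introduced the varieties
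\[ \A(X_r):=\Spec\Cox(X_r),\qquad \PP(X_r):=\Proj\Cox(X_r). \]
Their theme is the resemblance between $\PP(X_r)$ and a homogeneous space
$G/P$ of type $A_4$, $D_5$, $E_6$, $E_7$ or $E_8$. The model case is $r=4$,
where $\PP(X_4)$ is the Grassmannian $G(3,5)$ and $X_4$ is its quotient by
a maximal torus.

\begin{rem}
The algebraic side of this resemblance is well understood. The ring
$\Cox(X_r)$ has rational singularities \cite{Po}, and its relations are
generated by quadrics, as conjectured in \cite{BP} (see \cite{TVV} and the
references there). Embeddings of the torsors into cones over $G/P$ were
constructed by Derenthal \cite{De} and by Serganova and Skorobogatov
\cite{SS}.
\end{rem}

The space $G/P$ has a K\"ahler--Einstein metric because it is homogeneous.
For $r\geq5$ the variety $\PP(X_r)$ is singular, and the orbits of the
natural torus $T_r$ acting on it have codimension at least $2$.

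In this paper we show that $\PP(X_r)$ is nevertheless K-polystable, for
every Del Pezzo surface $X_r$ (Theorem \ref{main}). No genericity is
assumed, so surfaces with Eckardt points or with tangent exceptional curves
are included. It follows that $\PP(X_r)$ is K\"ahler--Einstein and that
$\A(X_r)$ is a Ricci-flat cone (Corollary \ref{metric}). Moreover, $T_r$ is
a maximal torus of $\Aut\PP(X_r)$ with quotient $X_r$
(Corollary \ref{quot}). In this form the description of $X_4$ as a torus
quotient of a K\"ahler--Einstein variety extends to all $r$.

The proof replaces valuations on $\PP(X_r)$ by valuations on the surface,
whose orders of vanishing are averaged over all effective classes at once.
The Weyl group need not act on $X_r$, but it preserves the dimensions of
linear systems. This numerical symmetry spreads the base points of the
averaged system along each exceptional curve, and no volume function has to
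be computed.

\begin{rem}
Divisors of basis type were introduced by Fujita and Odaka \cite{FO} (see
also \cite{BJ}). The device of choosing a basis compatible with two
filtrations and then applying inversion of adjunction is due to Abban and
Zhuang \cite{AZ}. K-stability has been tested on a torus quotient before,
notably by Ilten and S\"uss \cite{IS} when the quotient is a curve. The
K\"ahler--Einstein metrics on the surfaces $X_r$ themselves were found by
Tian \cite{Ti}; we do not use them. We know of no earlier result on the
K-stability of $\PP(X_r)$ for $r\geq5$.
\end{rem}

\begin{rem}
Much of the interest in $\Cox(X_r)$ comes from nonclosed fields. In
characteristic $0$, a universal torsor with a rational point is rational if
$r=5$ \cite{TZ}, and need not be retract rational if $r=7,8$ \cite{STZ}.
Our results are geometric and fall short of such questions. They give no
information on the remaining case $r=6$, or on Manin's conjecture.
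\end{rem}

\section{Linear systems on Del Pezzo surfaces}

We work over $\CC$ and fix a Del Pezzo surface $X_r$ with $4\leq r\leq8$.
Let $l_0,\dots,l_r$ be the usual basis of $\Pic(X_r)$, so that
$-K=3l_0-l_1-\dots-l_r$. We put
\[ \deg L:=(L,-K),\qquad d:=9-r,\qquad n:=r+3=\dim\A(X_r). \]
Note that $d+n=12$. The letter $E$ always denotes an exceptional curve, and
$x_C\in\Cox(X_r)$ is a section defining a curve $C$.

We use the following classical facts (see \cite{Ma} and
\cite[\S2 and Corollary 3.3]{BP}). The exceptional curves are the only
irreducible curves of negative self-intersection. Their classes, together
with $-K$, generate the monoid of effective classes. The Weyl group $W_r$
preserves $K$ and the intersection form, it permutes the exceptional
classes transitively, and its invariants in $\Pic(X_r)_\QQ$ are the
multiples of $K$. Apart from $l_1,\dots,l_r$, the exceptional classes are
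the $b_0l_0-\sum b_il_i$ whose nonzero coefficients form, up to the order
of $b_1,\dots,b_r$, one of the sequences
\begin{equation}\label{list}
(1;1^2),\quad(2;1^5),\quad(3;2,1^6),\quad(4;2^3,1^5),\quad
(5;2^6,1^2),\quad(6;3,2^7).
\end{equation}

For an effective class $M$ we set
\[ a_E(M):=\max\{0,-(M,E)\},\qquad P(M):=M-\sum_Ea_E(M)E. \]
The next statement is the well-known form of the Zariski decomposition on
$X_r$.

\begin{prop}\label{zar}
Let $M$ be effective. Then $P=P(M)$ is nef, multiplication by
$\prod x_E^{a_E(M)}$ is an isomorphism $H^0(P)\to H^0(M)$, and
\[ h^0(M)=\chi(P)=\chi(M)+\sum_E\binom{a_E(M)}{2}. \]
In particular, the function $h^0$ on $\Pic(X_r)$ is $W_r$-invariant and
depends only on $r$.
\end{prop}

\begin{proof}
The sum of two distinct exceptional curves which meet is nef. Hence the
curves $E$ with $a_E(M)>0$ are disjoint. They can be removed from $|M|$ one
at a time as fixed components. This gives the isomorphism, and shows that
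$P$ is the pull-back of an effective class on the surface obtained by
contracting them.

Let $E'$ be any other exceptional curve. If it meets none of the contracted
curves, then $(P,E')=(M,E')\geq0$. Otherwise its image has nonnegative
self-intersection, and again $(P,E')\geq0$. So $P$ is nef, and
$h^0(P)=\chi(P)$ by Kodaira vanishing. The second equality is the
Riemann--Roch formula.
\end{proof}

Let $C$ be either an exceptional curve or a smooth member of the conic
pencil $|l_0-l_1|$. In both cases $C\cong\PP^1$. We write
\[ V_M:=H^0(M)/x_CH^0(M-C)\subset H^0(C,M|_C),\qquad w(M):=\dim V_M. \]
For effective $M$ we also put $p(M):=(P(M),C)$. The next proposition says
that $V_M$ is usually close to a complete linear system plus a fixed
divisor.

\begin{prop}\label{restr}
Let $M$ be effective. If $C$ is exceptional, assume that $a_C(M)=0$; this
holds whenever $w(M)>0$.

{\rm (i)} The space $V_M$ is the product of the nonzero section
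$\prod x_E^{a_E(M)}|_C$ and a subspace of $H^0(\PP^1,\OO(p(M)))$.

{\rm (ii)} If $M-C$ is effective, then $0\leq p(M)+1-w(M)\leq c_0$, where
$c_0$ depends only on $r$.

{\rm (iii)} There are $O(m^{r+1})$ effective classes $M$ of degree at most
$m$. For all but $O(m^r)$ of them, $M-C$ is effective.
\end{prop}

\begin{proof}
Put $P=P(M)$. The section $\prod x_E^{a_E(M)}$ does not vanish identically
on $C$. So the isomorphism of \ref{zar} identifies $H^0(P-C)$ with
$H^0(M-C)$, and $V_P$ with $V_M$. This proves (i).

In (ii) the class $P-C$ is therefore effective, and \ref{zar} gives
\[ w(M)=\chi(P)-\chi(P-C)-\sum_E\binom{a_E(P-C)}{2}. \]
We have $\chi(P)-\chi(P-C)=p(M)+1$. Since $P$ is nef,
$a_E(P-C)\leq\max\{0,(C,E)\}$, which is bounded.

The algebra of the monoid of effective classes is a domain of dimension
$r+1$ generated in degree $1$. Its quotient by the monomial $[C]$ has
dimension $r$, and the effective classes $M$ with $M-C$ not effective form
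a basis of this quotient. This proves (iii).
\end{proof}

Suppose now that $C$ is exceptional. For $r=7$ we denote by $C^*$ the
exceptional curve of class $-K-C$, and for $r=8$ the one of class $-2K-C$.
Then $(C,C^*)$ equals $2$ and $3$ respectively. For $r\leq6$ there is no
curve $C^*$, and all terms involving it are to be omitted.

\begin{prop}\label{half}
Let $C$ be an exceptional curve and $E\neq C,C^*$ an exceptional curve
meeting $C$. Let $\mathcal E$ be the orbit of $E$ under the stabilizer of
$[C]$ in $W_r$. Then at most half of the curves in $\mathcal E$ pass
through any given point of $X_r$.
\end{prop}

\begin{proof}
We first find a root $\alpha$ with $(\alpha,C)=0$ and $(\alpha,E)=\pm1$.
We may assume that $[C]=l_r$. Then $E$ occurs in \eqref{list} with $b_r>0$.
If $b_0=2$, take $\alpha=l_0-l_i-l_j-l_k$, where $i,j,k<r$ are distinct and
$b_i=b_j=b_k=1$. In the other cases there are $i,j<r$ with $b_i-b_j=1$, and
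we take $\alpha=l_i-l_j$. The only exceptions are $(3;2,1^6)$ with $r=7$,
$b_7=2$, and $(6;3,2^7)$ with $b_8=3$. These are the classes of $C^*$.

The reflection in $\alpha$ fixes $[C]$ and sends $E$ to a curve
$E'\in\mathcal E$ with
\[ (E,E')=-1+(\alpha,E)^2=0. \]
Join two members of $\mathcal E$ by an edge if they are disjoint. The
resulting graph is vertex-transitive and has an edge, so it is regular of
positive degree. In such a graph, a set of pairwise nonadjacent vertices
contains at most half of all vertices. The curves through a point form such
a set.
\end{proof}

\section{Valuations of $\Cox(X_r)$}

Let us write $R:=\Cox(X_r)$ and $Z:=\PP(X_r)$. We denote by $R_L=H^0(L)$
and $R_m=\bigoplus_{\deg L=m}R_L$ the components of the two gradings. By
\cite[Theorem 3.2]{BP}, the ring $R$ is generated by $R_1$. Hence
$\A(X_r)\setminus\{0\}$ is a $\CC^*$-bundle over $Z$, and
\[ h_m:=\dim R_m \]
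is a polynomial of degree $n-1$ for large $m$. The torus
$\widehat T_r:=\Hom(\Pic(X_r),\CC^*)$ acts on $\A(X_r)$, and its quotient
$T_r$ by the scalars acts faithfully on $Z$.

\begin{prop}\label{fano}
The canonical module of $R$ is generated by one form $\Omega$, homogeneous
of degree $-K$. The variety $Z$ is a Fano variety with Gorenstein canonical
singularities, and $\omega_Z\cong\OO_Z(-d)$.
\end{prop}

\begin{proof}
This is known; we recall the form $\Omega$ for later use. Over a small open
subset of $X_r$, choose generators $t_0,\dots,t_r$ of the line bundles
$l_0,\dots,l_r$, a nowhere vanishing $2$-form $\omega$, and the dual
generator $\tau$ of the anticanonical bundle. The $t_i$ and $\tau$ are
invertible functions on the torsor over this subset. The form
\begin{equation}\label{form}
\Omega=\tau\,\omega\wedge\frac{dt_0}{t_0}\wedge\dots\wedge\frac{dt_r}{t_r}
\end{equation}
is independent of the choices. Indeed, it does not change when a $t_i$ is
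multiplied by any nonzero rational function on $X_r$. It has no zeros or
poles on the torsor, whose complement in $\A(X_r)$ has codimension at least
$2$. So it generates the canonical module. The other assertions follow
because $\deg(-K)=d$ and $\A(X_r)$ is log terminal \cite{Br,GOST}.
\end{proof}

A \emph{divisorial valuation} on a variety $Y$ is a positive multiple
$v=c\cdot\ord_F$ of the order along a prime divisor $F$ on a normal
birational model $Y'\to Y$. Its \emph{log discrepancy} is
$A_Y(v)=c\,(1+\ord_FK_{Y'/Y})$. We evaluate $v$ on divisors and on sections
of line bundles by means of local equations at its center. A basis of a
space of sections is \emph{compatible} with $v$ if every subspace
$\{s: v(s)\geq t\}$ is spanned by basis vectors. The sum of the values of
$v$ on a compatible basis does not depend on the basis. Any two filtrations
of a finite-dimensional vector space have a common compatible basis.

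For large $m$ we put $\varepsilon_m:=d/(mh_m)$. If $u$ is a divisorial
valuation on $Z$, one defines
\[ \beta(u):=A_Z(u)-\lim_{m\to\infty}\varepsilon_m\sum_su(s), \]
where $s$ runs through a basis of $R_m$ compatible with $u$. The limit
exists, and it is the expected order of vanishing of $-K_Z$ along $u$
\cite{BJ}.

We will need the following criterion. Part (i) is due to Fujita
\cite[\S5]{Fu}, and part (ii) is \cite[Theorem 1.4]{LWX}.

\begin{theo}\label{crit}
Let $Z$ be a log terminal Fano variety with an action of a torus $T$.

{\rm (i)} The central fiber of a nontrivial special test configuration of
$Z$ induces a divisorial valuation $u$ on $Z$. The test configuration is
obtained from the Rees algebra of the filtration by $u$ of the
anticanonical ring. Its Futaki invariant is a positive multiple of
$\beta(u)$.

{\rm (ii)} The variety $Z$ is K-polystable if and only if every
$T$-equivariant special test configuration has nonnegative Futaki
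invariant, and this invariant vanishes only for product configurations.
\end{theo}

Now we express $\beta(u)$ in terms of the surface.

\begin{dfn}
Choose a basis of $H^0(L)$ for each class $L$ of degree $m$. The
$\QQ$-divisor
\[ \Delta_m:=\varepsilon_m\sum_s\dv(s) \]
on $X_r$, where $s$ runs through the union of these bases, is called a
\emph{Cox basis divisor}. For a divisorial valuation $v$ on $X_r$ we put
\[ S(v):=\limsup_{m\to\infty}v(\Delta_m), \]
all bases being compatible with $v$. For the trivial valuation we put
$S(v)=A_{X_r}(v)=0$.
\end{dfn}

By \ref{zar}, the class $\sum_{\deg L=m}h^0(L)L$ is $W_r$-invariant. Its
degree is $mh_m$. Therefore
\begin{equation}\label{bary}
[\Delta_m]=\varepsilon_m\sum_{\deg L=m}h^0(L)\,L=-K.
\end{equation}

\begin{prop}\label{reduce}
Let $u$ be the order along a $T_r$-invariant prime divisor over $Z$, and
let $v$ be its restriction to $\CC(X_r)=\CC(Z)^{T_r}$. Then $v$ is trivial
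or divisorial, and there is a homomorphism $\lambda:\Pic(X_r)\to\ZZ$ such
that
\begin{equation}\label{split}
u(s)=v(\dv(s))+\lambda(L)\qquad\text{for all nonzero } s\in R_L.
\end{equation}
Moreover,
\[ \beta(u)=A_{X_r}(v)-S(v). \]
\end{prop}

\begin{proof}
The restriction of a divisorial valuation to a subfield is trivial or
divisorial \cite[Lemma 4.1]{BHJ}. For nonzero $s,s'\in R_L$ we have
\[ u(s)-u(s')=v(s/s')=v(\dv(s))-v(\dv(s')). \]
So $u(s)-v(\dv(s))$ depends only on $L$. It is additive on the monoid of
effective classes, and thus extends to a homomorphism $\lambda$.

Pull back the divisor defining $u$ to the $\CC^*$-bundle
$\A(X_r)\setminus\{0\}$. This gives a $\widehat T_r$-invariant valuation
$\hat u$ with the same log discrepancy as $u$ and the same values on each
$R_m$. By invariance, the value of $\hat u$ on an element of $R$ is the
minimum of its values on the components in the spaces $R_L$.

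Write $v=c\cdot\ord_F$, where $F$ is a prime divisor on a smooth model of
$X_r$. If $v$ is trivial, take $c=0$ and any $F$. Let $y_1,y_2$ be local
coordinates at a general point of $F$, with $F=\{y_1=0\}$. Choose $t_i$,
$\omega$, $\tau$ as in \eqref{form} near the image of this point in $X_r$.
The fraction field of $R$ is $\CC(X_r)(t_0,\dots,t_r)$. By \eqref{split},
$\hat u$ is the monomial valuation in $y_1,t_0,\dots,t_r$ with weights
$c,\lambda(l_0),\dots,\lambda(l_r)$. Up to a function on $X_r$ which is a
unit along $F$, we have
\[ \Omega=\tau\,y_1^{A_{X_r}(\ord_F)}\cdot
\frac{dy_1}{y_1}\wedge dy_2\wedge
\frac{dt_0}{t_0}\wedge\dots\wedge\frac{dt_r}{t_r}. \]
The logarithmic form on the right has a simple pole along the divisor of
any such monomial valuation, as one sees by a monomial change of the
variables $y_1,t_0,\dots,t_r$. Since $\Omega$ generates the canonical
module, we obtain
\[ A_Z(u)=\hat u\bigl(\tau\,y_1^{A_{X_r}(\ord_F)}\bigr)
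=A_{X_r}(v)+\lambda(-K). \]

On the other hand, bases of the spaces $R_L$ compatible with $v$ together
form a basis of $R_m$ compatible with $u$. By \eqref{split} and
\eqref{bary},
\[ \varepsilon_m\sum_su(s)=v(\Delta_m)+\lambda(-K). \]
It remains to subtract and to let $m$ tend to infinity.
\end{proof}

\section{Stability of $\Cox(X_r)$}

Let $C$ be an exceptional curve or a smooth member of $|l_0-l_1|$, and put
$\delta:=\deg C\in\{1,2\}$. Consider a Cox basis divisor whose bases are
compatible with $\ord_C$, and write
\[ \Delta_m=\gamma_mC+\Gamma_m, \]
where the support of $\Gamma_m$ does not contain $C$. Exactly
$h_{m-j\delta}$ basis vectors vanish to order at least $j$ along $C$,
because they span $x_C^jR_{m-j\delta}$. As $h_m$ is eventually a polynomial
of degree $n-1$, we get
\begin{equation}\label{gamma}
\gamma_m=\varepsilon_m\sum_{j\geq1}h_{m-j\delta}\longrightarrow
\frac{d}{n\delta}.
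\end{equation}

Let $\Sigma_m$ be the set of classes $M$ such that $w(M)>0$,
$\deg M\leq m$ and $\deg M\equiv m \pmod\delta$. For an exceptional curve
$E\neq C$ we put
\[ \varphi_m(E):=\varepsilon_m\sum_{M\in\Sigma_m}w(M)\,a_E(M). \]
This is the average multiplicity with which $E$ enters the fixed divisors
of the systems $V_M$. By \ref{zar}, it is constant on the orbits of the
stabilizer of $[C]$ in $W_r$. We denote by $(\ ,\ )_x$ the local
intersection number at a point $x$.

\begin{prop}\label{local}
{\rm (i)} For every point $x\in C$,
\[ (\Gamma_m,C)_x\leq\frac12(\Gamma_m,C)+
\sum_{E\neq C}\varphi_m(E)\Bigl((E,C)_x-\frac12(E,C)\Bigr)+O(1/m). \]

{\rm (ii)} If $C$ is exceptional, then $\varphi_m(E)\leq\gamma_m$ for all
$E\neq C$.

{\rm (iii)} If $[C]=l_0-l_1$ and $[E]=l_1$, then
$\eta_r:=\liminf_m\varphi_m(E)$ is positive and depends only on $r$.
\end{prop}

\begin{proof}
(i) Take the basis vectors in $H^0(L)$ which vanish to order exactly $j$
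along $C$, divide them by $x_C^j$ and restrict them to $C$. The result is a
basis of $V_{L-jC}$. Each $M\in\Sigma_m$ equals $L-jC$ for exactly one pair
$(L,j)$ with $\deg L=m$ and $j\geq0$. Thus $\Gamma_m|_C$ is $\varepsilon_m$
times the sum of the divisors of the members of certain bases of the spaces
$V_M$, $M\in\Sigma_m$. By \ref{restr}(i),
\[ (\Gamma_m,C)=\sum_{E\neq C}\varphi_m(E)(E,C)+
\varepsilon_m\sum_{M\in\Sigma_m}w(M)\,p(M). \]
Among linearly independent sections of $\OO_{\PP^1}(p)$, at most $p+1-i$
vanish at $x$ to order at least $i$, for $1\leq i\leq p$. So their orders
add up to at most $p(p+1)/2$. Hence
\[ (\Gamma_m,C)_x\leq\sum_{E\neq C}\varphi_m(E)(E,C)_x+
\frac{\varepsilon_m}{2}\sum_{M\in\Sigma_m}p(M)\,(p(M)+1). \]
Comparing the two formulas, we see that it suffices to prove
\[ \varepsilon_m\sum_{M\in\Sigma_m}p(M)\,\bigl(p(M)+1-w(M)\bigr)=O(1/m). \]
We have $p(M)=O(m)$, since $P(M)$ is a sum of at most $m$ effective classes
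of degree $1$. By \ref{restr}(ii) and (iii), the sum consists of
$O(m^{r+1})$ terms of size $O(m)$ and $O(m^r)$ terms of size $O(m^2)$. As
$\varepsilon_m$ has the order of magnitude $m^{-r-3}$, the estimate
follows.

(ii) For $1\leq i\leq a_E(M)$ we have $H^0(M)=x_E^iH^0(M-iE)$, and
therefore $w(M)=w(M-iE)$. Moreover, $\sum_{\deg M\leq k}w(M)=h_k$ for every
$k$, because $\sum_{\deg M=k}w(M)=h_k-h_{k-1}$. Hence
\[ \varphi_m(E)\leq\varepsilon_m\sum_{i\geq1}\ \sum_{\deg M\leq m}w(M-iE)
=\varepsilon_m\sum_{i\geq1}h_{m-i}=\gamma_m. \]

(iii) The numbers $\varphi_m(E)$ depend only on $r$ and $m$, by \ref{zar}.
Let $\pi$ be the contraction of $E$. The classes $M=\pi^*D+tE$, with $D$
ample and $t>0$, form an open cone in $\Pic(X_r)_\RR$. An integral class in
this cone is effective, with $a_E(M)=t$ and $p(M)=(\pi^*D,C)>0$.

Choose a closed subcone with nonempty interior on which these two linear
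functions are at least $c_1\deg M$, for some $c_1>0$. For large $m$, it
contains at least $c_2m^{r+1}$ integral classes with $m/2\leq\deg M\leq m$
and $\deg M\equiv m\pmod 2$, where $c_2>0$. By \ref{restr}, all but
$O(m^r)$ of them satisfy $w(M)\geq c_1m/2-c_0$. So the sum defining
$\varphi_m(E)$ is at least a positive constant times $m^{r+3}$, which is
the order of magnitude of $1/\varepsilon_m$.
\end{proof}

\begin{theo}\label{ineq}
Put $\theta_r:=\max\{6/7,\,1-\eta_r/2\}<1$. Then
\[ S(v)\leq\theta_r\,A_{X_r}(v) \]
for every Del Pezzo surface $X_r$ $(4\leq r\leq8)$ and every divisorial
valuation $v$ on it.
\end{theo}

\begin{proof}
Let $x$ be a closed point of the center of $v$. We choose a curve $C$
through $x$ as described below, and Cox basis divisors
$\Delta_m=\gamma_mC+\Gamma_m$ whose bases are compatible with both $v$ and
$\ord_C$. By \eqref{gamma}, $\lim\gamma_m\leq d/n\leq5/7$. We claim that
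\begin{equation}\label{claim}
\limsup_m\,(\Gamma_m,C)_x\leq\theta_r.
\end{equation}
There are two cases.

\begin{itemize}
\item
The point $x$ lies on an exceptional curve. We take this curve as $C$. By
\eqref{bary} and \eqref{gamma},
\[ (\Gamma_m,C)=1+\gamma_m\longrightarrow1+\frac dn=\frac{12}{n}. \]
Consider the sum in \ref{local}(i). Curves disjoint from $C$ contribute
nothing. On an orbit $\mathcal E$ as in \ref{half}, the numbers
$\varphi_m(E)$ and $(E,C)$ are constant. We have $(E,C)_x\leq(E,C)$ for all
$E\in\mathcal E$, and $(E,C)_x=0$ for at least half of them. So the
contribution of $\mathcal E$ is nonpositive. Only $C^*$ remains, and by
\ref{local}(ii) it contributes at most $\gamma_m(C^*,C)/2$. Therefore
\[ \limsup_m\,(\Gamma_m,C)_x\leq\frac6n+\frac{d\,(C^*,C)}{2n}. \]
The right hand side has the following values:
\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$r$ & 4 & 5 & 6 & 7 & 8\\ \hline
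bound & $6/7$ & $3/4$ & $2/3$ & $4/5$ & $15/22$\\ \hline
\end{tabular}
\end{center}
\medskip

\item
The point $x$ lies on no exceptional curve. The singular members of
$|l_0-l_1|$ are unions of exceptional curves, so the member through $x$ is
smooth. We take it as $C$. Now $(\Gamma_m,C)=2$, and $(E,C)_x=0$ for all
$E$. Every term of the sum in \ref{local}(i) is nonpositive. We keep only
the term with $[E]=l_1$, for which $(E,C)=1$. By \ref{local}(iii),
\[ \limsup_m\,(\Gamma_m,C)_x\leq1-\eta_r/2. \]
\end{itemize}

This proves \eqref{claim}. Let $\theta>\theta_r$ be rational. For large $m$
we have $\gamma_m<\theta$ and $(\Gamma_m,C)_x<\theta$. By inversion of
adjunction \cite[Theorem 5.50]{KM}, the pair $(X_r,C+\theta^{-1}\Gamma_m)$
is log canonical near $x$. Hence so is $(X_r,\theta^{-1}\Delta_m)$, and
$v(\Delta_m)\leq\theta A_{X_r}(v)$. We conclude by letting $m$ tend to
infinity and $\theta$ to $\theta_r$.
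\end{proof}

\begin{theo}\label{main}
For every Del Pezzo surface $X_r$ $(4\leq r\leq8)$, the Fano variety
$\PP(X_r)$ is K-polystable.
\end{theo}

\begin{proof}
Consider a nontrivial $T_r$-equivariant special test configuration of
$Z=\PP(X_r)$. Its valuation is a positive integral multiple of a valuation
$u$ as in \ref{reduce}. If the restriction $v$ of $u$ is nontrivial, then
\ref{reduce} and \ref{ineq} give
\[ \beta(u)\geq(1-\theta_r)A_{X_r}(v)>0. \]
If $v$ is trivial, then $\beta(u)=0$. In this case \eqref{split} shows that
the filtration of $R$ by $u$ is the filtration by the weights of the
one-parameter subgroup $\lambda$ of $\widehat T_r$. So the test
configuration is a product. The theorem now follows from \ref{crit}.
\end{proof}

\begin{coro}\label{metric}
The variety $\PP(X_r)$ admits a K\"ahler--Einstein metric, which is smooth
on the regular locus and has bounded local potentials. The cone $\A(X_r)$
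admits a Ricci-flat K\"ahler cone metric, which is smooth on the regular
locus and in particular on the universal torsor.
\end{coro}

\begin{proof}
A K-polystable log terminal Fano variety has such a K\"ahler--Einstein
metric, by \cite[Theorem 1.6]{LXZ} and \cite{Li}. By \ref{fano}, it is given
by a Hermitian metric on $\OO_Z(d)$, that is, by a norm $\|\cdot\|$ on the
lines of the cone $\A(X_r)$. Calabi's construction turns it into the
Ricci-flat cone metric with potential $\|\cdot\|^{2d/n}$.
\end{proof}

\begin{coro}\label{quot}
The torus $T_r$ is a maximal torus of $\Aut\PP(X_r)$, and
\[ X_r\cong\PP(X_r)/\!/T_r \]
for the natural linearization of the anticanonical bundle. In particular,
$\PP(X_r)$ determines $X_r$, and the K\"ahler--Einstein varieties
$\PP(X_r)$ depend on $2r-8$ moduli.
\end{coro}

\begin{proof}
Let $\rho$ be a nontrivial one-parameter subgroup of a torus in $\Aut Z$
which contains $T_r$. The product configurations defined by $\rho$ and
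$\rho^{-1}$ are $T_r$-equivariant and have opposite Futaki invariants. By
\ref{main}, both invariants vanish. The proof of \ref{main} then shows that
the corresponding valuations are trivial on $\CC(X_r)$. By \eqref{split}, a
lift of $\rho$ to $R$ acts on each $R_L$ with a single weight, which is
linear in $L$. So $\rho$ lies in $T_r$, and $T_r$ is maximal.

By \ref{fano}, the $T_r$-module $H^0(Z,-mK_Z)$ is $R_{md}\,\Omega^{-m}$.
Its invariant part is $R_{-mK}\,\Omega^{-m}\cong H^0(X_r,-mK)$. Thus the
ring of invariants is the anticanonical ring of $X_r$. The last assertion
follows because all maximal tori of the linear algebraic group $\Aut Z$ are
conjugate.
\end{proof}

\end{document}
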